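\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{aThm}{Theorem}
\renewcommand{\theaThm}{\Alph{aThm}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\newtheorem{constr}[theo]{Construction}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\FM}{\mathrm{FM}}
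\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\tH}{\tilde{H}}

\title{Clusters in higher dimensions:\\splittings and the freeness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent Kranhold proved that the bar construction of the configuration space
  of labelled clusters on the line is a bouquet of suspensions. He asked for a
  version in $\R^d$, and whether clusters with connected labels always form a
  free $E_d$-algebra.

  We extend his cellular decomposition to all dimensions and determine how much
  of the bouquet survives. It always survives stably, and it survives unstably
  at a given prime in a range which we show to be optimal. We then settle the
  freeness problem: for $d,k\ge 2$, the $E_d$-algebra of $k$-clusters with labels
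  in a connected space $X$ is free if and only if the reduced integral homology
  of $X$ is a rational vector space. In all other cases, its $d$-fold bar
  construction has infinite Lusternik--Schnirelmann category.
\end{abstract}

\section{Introduction and overview}

Fix integers $d,k\ge 1$ and a well-based space $X$. A \emph{$k$-cluster}
consists of $k$ distinct particles in $\R^d$, and a point of $C^k(\R^d;X)$ is a
finite set of pairwise disjoint $k$-clusters with labels in $X$. Clusters
labelled by the basepoint are deleted. We allow the symmetric group $\frS_k$ to
act on $X$, in which case reordering the particles of a cluster changes its
label; the trivial action gives internally unordered clusters. The little
$d$-cubes operad $\scC_d$ acts on $C^k(\R^d;X)$, so we can form the $d$-fold bar
construction $B^dC^k(\R^d;X)$.

For $k=1$, the result is $\Sigma^dX$ by \cite{May,Segal}. For $d=1$, Kranhold
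\cite[Thm.\,A]{Kra} established an equivalence
\begin{equation}\label{eq:kra}
  \textstyle BC^k(\R;X)\simeq \Sigma\bigvee_e X^{\wedge \#e},
\end{equation}
where $e$ runs through the \emph{entanglement types}: the ways of interleaving
$\#e$ clusters on a line so that no cut separates them into two groups. In
particular, $C^k(\R;X)$ is a free $E_1$-algebra if $X$ is path-connected. The
outlook of \cite{Kra} raises three problems for $d\ge 2$: to find a substitute
for entanglement types, to describe $B^dC^k(\R^d;X)$, and to decide if
$C^k(\R^d;X)$ is free for path-connected $X$. This paper addresses all three. Our
substitute is a finite complex (see Definition~\ref{def:W}).

\begin{quote}
  \textbf{Definition.} Consider the Fulton--MacPherson space of $r\cdot k$
  particles in $\R^d$, grouped into $r$ clusters. A point is \emph{decomposable}
  if it is an operadic composite of at least two non-empty configurations, each
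  made of entire clusters. Collapsing the decomposable points gives the
  \emph{entanglement complex} $W_{r\times k}$. We put
  $D_r\coloneqq W_{r\times k}\wedge_{\frS_k\wr\frS_r}X^{\wedge r}$.
\end{quote}

\noindent After two suspensions, $W_{r\times k}$ is a bouquet of spheres. Their
number does not depend on $d$, and their dimensions are given by a simple
recursion (Proposition~\ref{prop:W}). For $d=1$, the spaces $\Sigma D_r$ are the
summands of (\ref{eq:kra}). The first result is that (\ref{eq:kra}) holds stably
in every dimension.

\begin{quote}
  \begin{aThm}\label{thm:A}
    For all $d,k\ge 1$, the $E_d$-algebra $C^k(\R^d;X)$ has a cellular
    decomposition which induces a filtration $*=B_0\to B_1\to\dotsb$ of its
    $d$-fold bar construction with $B_r/B_{r-1}\simeq\Sigma^dD_r$. Moreover,
    \[\textstyle\Sigma^\infty B^dC^k(\R^d;X)\simeq
      \Sigma^\infty\Sigma^d\bigvee_{r\ge 1}D_r.\]
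  \end{aThm}
\end{quote}

\noindent Whether this splitting desuspends turns out to be an arithmetic
question. The \emph{mod-$\ell$ cup length} of a space is the supremum of the
lengths of non-zero products in its reduced $\F_\ell$-cohomology; for a
suspension, it is at most $1$.

\begin{quote}
  \begin{aThm}\label{thm:B}
    Let $d,k,r\ge 2$ and let $\ell$ be a prime. If $\ell\nmid k\cdot(r-1)!$, then
    there is an $\ell$-local equivalence
    \[B_r\simeq \Sigma^d(D_1\vee\dotsb\vee D_r).\]
    This condition is optimal: as the $\frS_k$-space $X$ varies, the largest
    mod-$\ell$ cup length of $B_r$ is $r$ if $\ell\mid k$, and
    $\lceil r/\ell\rceil$ otherwise.
  \end{aThm}
\end{quote}

\noindent For the entire bar construction, we obtain a complete answer for each
individual labelling space.

\begin{quote}
  \begin{aThm}\label{thm:C}
    Let $d,k\ge 2$ and let $X$ be path-connected. Then $C^k(\R^d;X)$ is
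    equivalent to a free $E_d$-algebra if and only if $\tH_\bullet(X;\Z)$ is a
    $\Q$-vector space, and in this case it is free on $\bigvee_rD_r$. For each
    prime $\ell$ with $\tH_\bullet(X;\F_\ell)\ne 0$, the mod-$\ell$ cup length of
    $B^dC^k(\R^d;X)$ is infinite.
  \end{aThm}
\end{quote}

\noindent Thus, if $X$ is a sphere, freeness fails at \emph{every} prime,
including those larger than $k$. We prove the splittings and the freeness
criterion for clusters of mixed sizes, which is the generality of
\cite[Thm.\,3.4]{Kra}. Theorem~\ref{thm:A} follows from Theorems \ref{thm:cell}
and \ref{thm:stable}, Theorem~\ref{thm:B} from Theorems \ref{thm:local} and
\ref{thm:cup}, and Theorem~\ref{thm:C} from Theorems \ref{thm:cup} and
\ref{thm:free}. Vertical configuration spaces are treated in
Corollary~\ref{cor:vert}.

Both halves of Theorem~\ref{thm:B} come from counting particles. To treat an
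entangled configuration as a single particle, we have to assign a position to it.
We can average over the positions of its particles if their number is invertible,
and this leads to the splitting. On the other hand, $\ell$ clusters can be linked
into a necklace with a rotational symmetry of order $\ell$. A sphere enclosing the
necklace is then homologous to $\ell$ copies of one sphere, so modulo $\ell$ the
necklace can be moved through any other configuration. This produces the cup
products.

\paragraph{Related work}
The closest earlier work is \cite{Kra}, whose cellular strategy we follow in
\S\,\ref{sec:cell}; see \cite{GKR,KKM} for $E_d$-cells in general. Homological
stability and periodicity for clusters are studied in \cite{Palmer,BK,Gues}. The
delooping machine used in \S\,\ref{sec:bar} is Salvatore's \cite{Sal}, and
splitting a configuration space by summing over subconfigurations is a classical
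method \cite{James,Snaith,Boed}; for its relation to cup products in the case of
single particles, see \cite{Stavrou}. The vanishing modulo $\ell$ of Browder
brackets with $\ell$-th powers was used by Kupers and Miller \cite{KM} to obtain
periodicity for configuration spaces of closed manifolds; our central classes are
modelled on this. The cocycles that detect necklaces are variants of the ray
classes of \cite{BK}, and removing unwanted symmetries by decorations is an idea
of Frucht \cite{Frucht}.

\paragraph{Outlook}
Theorem~\ref{thm:A} reduces the homology of $B^dC^k(\R^d;X)$ to the equivariant
homology of the finite complexes $W_{r\times k}$. We calculate only their
non-equivariant homology. We also do not know if the largest $\ell$-local
Lusternik--Schnirelmann category of $B_r$ always agrees with the cup length from
Theorem~\ref{thm:B}.

\section{Basic constructions}

We begin by replacing the configuration space of clusters with an algebra over the
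Fulton--MacPherson operad. In this model, decomposability is a closed condition
and factorisations are unique. All spaces are compactly generated.

\begin{nota}
  Let $\X=(X_k)_{k\ge 1}$ be a sequence of well-based spaces with based
  $\frS_k$-actions. For a tuple $K=(k_1,\dotsc,k_r)$ of positive integers, put
  $\#K\coloneqq r$ and $|K|\coloneqq\sum_ik_i$. The set of \emph{particles}
  $V_K\coloneqq\{(i,j);\,1\le j\le k_i\}$ is partitioned into $r$
  \emph{clusters} by the first coordinate, and $\frS_K$ is the group of
  permutations preserving this partition. It acts on
  $\X^K\coloneqq\prod_iX_{k_i}$, on the subspace $\X^{\Delta K}$ where some label
  is \emph{trivial} (i.e.\ the basepoint), and on the quotient $\X^{\wedge K}$.
  For a set $J$ of clusters, $V_J$ is the set of their particles, and $K|_J$ the
  corresponding tuple. We write $r\times k$ for the $r$-tuple $(k,\dotsc,k)$.

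  Let $\scO$ be a contravariant functor from finite sets and injections to
  spaces. We denote by $\scO[\X]$ the quotient of $\coprod_K\scO(V_K)\times\X^K$
  by renumbering clusters, by the diagonal actions of the groups $\frS_K$, and by
  deleting trivially labelled clusters. If $\scO(V)$ is the space of injections
  $V\hookrightarrow\R^d$, then this is the space $C(\R^d;\X)$ of
  \cite[\S\,2]{Kra}. If moreover $\X=X[k]$ is the sequence with $k$-th term $X$
  and all other terms trivial, then it is $C^k(\R^d;X)$.
\end{nota}

As $\frS_K$ acts freely on configurations, replacing each $X_k$ with the
realisation of its singular complex gives an equivalent algebra. We make this
replacement throughout.

Let $\FM(V)$ be the Fulton--MacPherson compactification of the space of injections
$V\hookrightarrow\R^d$ modulo translation and scaling. We use the following
standard facts, see \cite[\S\,2]{Sal} and \cite[\S\,5]{LV}. The spaces $\FM(V)$
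are compact semi-algebraic manifolds with corners, on which the permutations of
$V$ act freely. They form an operad in which $\FM(V)$ is a point for $\#V\le 1$,
so we have restriction maps $z\mapsto z|_U$ for $U\subseteq V$. In particular,
restricting to two particles gives the direction
$\theta_{tt'}\colon\FM(V)\to\bS^{d-1}$ from $t$ to $t'$.

A point of $\FM(V)$ is a rooted tree with leaves $V$, each of whose vertices has
at least two inputs and carries a configuration of these inputs modulo translation
and scaling. The singletons and the sets of leaves above a vertex are the
\emph{bubbles} of the point; any two are nested or disjoint. For a partition $\cP$
of $V$, the composition $\FM(\cP)\times\prod_{U\in\cP}\FM(U)\to\FM(V)$ is an
embedding onto the closed \emph{face} of points for which all $U\in\cP$ are
bubbles.

\begin{constr}
  Let $A\coloneqq\FM[\X]$. Operadic composition makes $A$ an $\FM$-algebra, and it
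  is equivalent to $C(\R^d;\X)$ as an $E_d$-algebra. Indeed, there are
  equivalences of operads $\scC_d\leftarrow\scO\to\FM$ by \cite[Prop.\,3.9]{Sal},
  and we may take $\scO(\varnothing)$ to be a point by \cite{FTW}. Together with
  the map taking centres of cubes, they give maps of $\scO$-algebras
  \[C(\R^d;\X)\longleftarrow\scC_d[\X]\longleftarrow\scO[\X]\longrightarrow A.\]
  These are equivalences by induction on the number of clusters, since in each
  step we attach the balanced product of a free $\frS_K$-space with the pair
  $(\X^K,\X^{\Delta K})$.
\end{constr}

We write $FY$ for the free $\FM$-algebra on a based space $Y$, the basepoint
being the unit. The functor $B^d$ is the derived left adjoint of $\Omega^d$, so it
preserves homotopy colimits and $B^dFY\simeq\Sigma^dY$. Its values are
$(d-1)$-connected, and $M\simeq\Omega^dB^dM$ for each path-connected algebra $M$
\cite{May}.

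\begin{defi}\label{def:W}
  Let $K$ be non-empty. A point of $\FM(V_K)$ is \emph{decomposable} if $V_K$ can
  be partitioned into at least two bubbles which are unions of clusters, and
  \emph{entangled} otherwise. Equivalently, it is decomposable if $|K|\ge 2$ and
  the configuration at the root places each cluster at a single point. The
  decomposable points form a union of faces $\Dec_K$, and the \emph{entanglement
  complex} is $W_K\coloneqq\FM(V_K)/\Dec_K$, where $Y/\varnothing=Y_+$. We let
  \[N_K\coloneqq\FM(V_K)\times_{\frS_K}\X^K,\]
  and we let $\partial N_K$ be the subspace of points that are decomposable or
  have a trivial label. By an equivariant triangulation of $\FM(V_K)$, this is a
  \textsc{cw} pair, with quotient
  \[D_K\coloneqq N_K/\partial N_K=W_K\wedge_{\frS_K}\X^{\wedge K}.\]
  Finally, $N_r\coloneqq\coprod_KN_K$ and
  $D_r\coloneqq N_r/\partial N_r=\bigvee_KD_K$, where $K$ runs through the tuples
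  of length $r$ up to reordering, and $D\coloneqq\bigvee_{r\ge 1}D_r$.
\end{defi}

\begin{lem}\label{lem:fact}
  Each $z\in\FM(V_K)$ is in a unique way a composite $y((z_J)_{J\in\cP})$, where
  $\cP$ is a partition of the set of clusters, $y\in\FM(\cP)$, and all
  $z_J\in\FM(V_J)$ are entangled.
\end{lem}

\begin{proof}
  Consider the partitions of $V_K$ into bubbles that are unions of clusters. They
  are closed under common refinement, as bubbles are nested or disjoint, so there
  is a finest one. The bubbles of $z$ inside a bubble $U$ are those of $z|_U$.
  Hence such a partition is the finest one exactly if all its factors are
  entangled.
\end{proof}

We call the $z_J$ the \emph{factors} of $z$. The factors of a point of $A$ are
formed after deleting the trivially labelled clusters. Note that the restriction
of $z$ to a set of clusters can only be entangled if this set lies in a single
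factor.

\begin{rem}\label{rem:tri}
  We repeatedly use the following consequence of the five lemma. Let
  $*=Y_0\subseteq\dotsb\subseteq Y_r$ be cofibrations and let
  $g_s\colon Y_r\to T_s$ be maps such that $g_s|_{Y_s}$ factors, up to homotopy,
  through a homology isomorphism $Y_s/Y_{s-1}\to T_s$. Then the $g_s$ induce an
  isomorphism $\tH_\bullet(Y_r)\cong\bigoplus_{s=1}^r\tH_\bullet(T_s)$.
\end{rem}

\section{Cellular decompositions in all dimensions}\label{sec:cell}

Let $A_r\subseteq A$ be the subalgebra of points whose factors have at most $r$
clusters each, and let $B_r\coloneqq B^dA_r$. The tautological map $N_r\to A_r$
sends $\partial N_r$ to $A_{r-1}$.

\begin{theo}\label{thm:cell}
  For each $r\ge 1$, the square
  \[\begin{tikzcd}
      F((\partial N_r)_+)\ar[r]\ar[d] & A_{r-1}\ar[d]\\
      F((N_r)_+)\ar[r] & A_r
    \end{tikzcd}\]
  is a pushout and a homotopy pushout of $\FM$-algebras. Consequently,
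  $B^dC(\R^d;\X)$ is the homotopy colimit of the $B_r$, and there are cofibre
  sequences
  \begin{equation}\label{eq:cof}
    \Sigma^{d-1}D_r\longrightarrow B_{r-1}\longrightarrow B_r
    \longrightarrow\Sigma^dD_r.
  \end{equation}
\end{theo}

\begin{proof}
  By Lemma~\ref{lem:fact}, the underlying set of $A_r$ is the free algebra on the
  set $\coprod_{s\le r}(N_s\smallsetminus\partial N_s)$. Suppose we are given a
  map of algebras $A_{r-1}\to M$ and a map $N_r\to M$ which agree on
  $\partial N_r$. Then there is a unique set-theoretic map of algebras
  $f\colon A_r\to M$ extending both, and we have to check that it is continuous.

  The preimage of $A_r$ in $\FM(V_K)\times\X^K$ is a finite union of closed
  sets, on each of which the deletion of a fixed set of trivially labelled
  clusters lands in a fixed face with parts of at most $r$ clusters. Thus $A_r$ is
  closed in $A$, and continuity can be tested on these faces. There, $f$ is given
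  by $y((z_J,x_J)_J)\mapsto y((f[z_J,x_J])_J)$, which is continuous because $f$ is
  continuous on $N_s$ for $s\le r$.

  The square is therefore a pushout. Since $A_0=*$ and $(N_r,\partial N_r)$ is a
  \textsc{cw} pair, all four algebras are cofibrant and the vertical maps are
  cofibrations in the projective model structure. So the square is a homotopy
  pushout, and $A$ is the homotopy colimit of the $A_r$. Applying $B^d$, we see
  that $B_{r-1}\to B_r$ is a cobase change of
  $\Sigma^d(\partial N_r)_+\to\Sigma^d(N_r)_+$. The latter is the cofibre of the
  connecting map $\Sigma^{d-1}D_r\to\Sigma^d(\partial N_r)_+$, which gives
  (\ref{eq:cof}).
\end{proof}

To calculate the entanglement complexes, recall that $\Sigma^2\FM(V)_+$ is a
bouquet of spheres, and that for $d\ge 2$ and $\#V=n$, the Poincar\'e polynomial
of $\FM(V)$ is $c_n(q)\coloneqq\prod_{j=1}^{n-1}(1+jq)$, where $q$ has degree
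$d-1$ \cite{CLM,Sinha}.

\begin{prop}\label{prop:W}
  Each $\Sigma^2W_K$ is a bouquet of spheres, and there is an equivalence
  \[\textstyle\Sigma^2\FM(V_K)_+\simeq
    \Sigma^2\bigvee_\cP\FM(\cP)_+\wedge\bigwedge_{J\in\cP}W_{K|_J},\]
  where $\cP$ runs through the partitions of the set of clusters. For $d\ge 2$,
  the reduced Poincar\'e polynomials $w_K(q)$ of the $W_K$ are thus determined by
  \[\textstyle c_{|K|}(q)=\sum_\cP c_{\#\cP}(q)\cdot\prod_{J\in\cP}w_{K|_J}(q).\]
\end{prop}

\begin{proof}
  Filter $\FM(V_K)_+$ by the subcomplexes of points with at least $s$ factors,
  for decreasing $s$. By Lemma~\ref{lem:fact}, the quotient belonging to $s$ is
  the bouquet of the spaces $\FM(\cP)_+\wedge\bigwedge_JW_{K|_J}$ with $\#\cP=s$.
  For each $\cP$, choose one particle in each $V_J$. Restricting to the chosen
  particles and to the sets $V_J$ gives a map
  \[\textstyle\FM(V_K)_+\longrightarrow\FM(\cP)_+\wedge\bigwedge_JW_{K|_J}.\]
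  It sends $z$ to the basepoint unless $\cP$ refines the partition of $z$ into
  factors. On points with at least $\#\cP$ factors, it is therefore the projection
  to the summand of $\cP$. By Remark~\ref{rem:tri}, the sum of the double
  suspensions of these maps is an equivalence. In particular, $\Sigma^2W_K$ is a
  retract of a simply connected bouquet of spheres. It has free homology and
  surjective Hurewicz maps, so it is a bouquet of spheres itself.
\end{proof}

\begin{expl}
  For $d=1$, the components of $\FM(V_K)$ are contractible and correspond to the
  total orders of $V_K$. Hence $\tH_\bullet(W_K)$ is concentrated in degree $0$,
  with a basis given by the orders in which no proper initial segment is a union
  of clusters. The group $\frS_K$ permutes them freely, and the orbits are the
  entanglement types of \cite{Kra}. The total rank of $\tH_\bullet(W_K)$ is the
  same for all $d$, but for $d\ge 2$ it is spread over several degrees: for
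  example, $w_{1\times 2}=1+q$ and $w_{2\times 2}=3q+8q^2+5q^3$. For single
  particles, we have $W_{1\times 1}=\bS^0$ and $W_{r\times 1}=*$ for $r\ge 2$.
\end{expl}

\section{Iterated bar constructions and their stable splitting}\label{sec:bar}

In this section, we show that the attaching maps in (\ref{eq:cof}) are invisible
in stable homotopy theory. The geometric model that we use for this will also be
needed for cup products.

\begin{theo}\label{thm:stable}
  For all $d\ge 1$ and all $\X$, we have
  $\Sigma^\infty B^dC(\R^d;\X)\simeq\Sigma^\infty\Sigma^dD$.
\end{theo}

\begin{constr}
  Let $I=[0;1]$ and let $\bar C(V)$ be the part of the Fulton--MacPherson
  configuration space of $\R^d$ in which all particles have their macroscopic
  \emph{position} in $I^d$. This space is compact, and a point of it consists of
  a map $V\to I^d$ and a point of $\FM(U)$ for each fibre $U$. The spaces
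  $\bar C(V)$ form a right $\FM$-module. For an $\FM$-algebra $M$, let $\cB M$ be
  the quotient of $\coprod_n\bar C(n)\times_{\frS_n}M^n$ in which the module
  structure is balanced against the algebra structure and particles with position
  in $\partial I^d$ are deleted. This is the space $C(I^d,\partial I^d;M)$ of
  \cite{Sal}.

  By \cite[Thm.\,6.3]{Sal}, $\cB M$ is a $d$-fold classifying space of $M$, that
  is, $\cB M\simeq B^dM$. The theorem is stated for algebras with a compatible
  action of $\mathrm{GL}_d(\R)$. We apply it only to $A$, to $A_r$, and to free
  algebras, where this group acts on the particles.

  Let $L_K\subseteq\bar C(V_K)$ be the closed subspace where the particles of each
  cluster share their position, and let $\partial L_K$ be the part where one of
  these positions lies in $\partial I^d$. The maps
  $\bar C(\cP)\times\prod_{J\in\cP}\FM(V_J)\to L_K$ form a finite cover by
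  compact spaces. It follows that $\cB A$ is the quotient of
  $\coprod_KL_K\times\X^K$ by the relations from \S\,2, together with the deletion
  of clusters in $\partial I^d$. We let $\cB^r\subseteq\cB A_r$ be the subspace of
  configurations with at most $r$ clusters in total.

  Define $\pi\colon L_K\times\X^K\to\Sigma^dD_K=(I^d/\partial I^d)\wedge D_K$ as
  follows. If all particles have the same position $c$, then the configuration is
  a pair $(c,z)$ with $z\in\FM(V_K)$, and we put $\pi(c,z,x)\coloneqq c\wedge[z,x]$.
  All other points are sent to the basepoint.
\end{constr}

\begin{lem}\label{lem:quot}
  The maps $\pi$ are continuous and induce equivalences
  $\cB^r/\cB^{r-1}\to\Sigma^dD_r$. The inclusion $\cB^r\to\cB A_r\simeq B_r$ is a
  homology isomorphism.
\end{lem}

\begin{proof}
  The quotient $\cB^r/\cB^{r-1}$ is the bouquet of the spaces
  $(L_K/\partial L_K)\wedge_{\frS_K}\X^{\wedge K}$. The case $|K|=1$ is clear, so
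  let $|K|\ge 2$. A configuration in the open cube is determined by its
  \emph{shape} $z\in\FM(V_K)$, the length $\lambda\in[0;1)$ of the longest side of
  its bounding box, and the lower corner of this box. For given $z$ and $\lambda$,
  the corner ranges in an open box, which we rescale to $(0;1)^d$. The
  configuration lies in $L_K$ exactly if $\lambda=0$ or $z\in\Dec_K$. Hence
  \[L_K\smallsetminus\partial L_K\cong(0;1)^d\times
    \bigl(\FM(V_K)\times\{0\}\cup\Dec_K\times[0;1)\bigr)\]
  equivariantly. Its one-point compactification $L_K/\partial L_K$ is the $d$-fold
  suspension of the mapping cone of $(\Dec_K)_+\to\FM(V_K)_+$, and $\pi$ collapses
  the cone. This proves the first statement.

  Now filter $\cB A_r$ by the number $s$ of clusters. For $s>r$, all shapes that
  occur are decomposable. The same description then exhibits the $s$-th quotient
  as a bouquet of suspended cones, so it is contractible.
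\end{proof}

For a configuration $b\in\cB A$ and a set $J$ of $s$ of its clusters, we obtain a
point $\pi(b|_J)\in\Sigma^dD_s$. It is the basepoint if some cluster in $J$ has a
trivial label or lies in $\partial I^d$. Therefore, sums over all $J$ respect the
relations of $\cB A$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  Let $\tilde\cB$ be the variant of $\cB A$ in which the clusters carry pairwise
  distinct tags in $\R^\infty$. The spaces of tags are contractible and $\frS_K$
  acts freely on $L_K$, so $\tilde\cB\to\cB A$ is an equivalence on all filtration
  quotients. Choose a continuous injection $\epsilon$ from the disjoint union of
  the unordered configuration spaces of $\R^\infty$ to $\R^\infty$. We obtain a
  map
  \[\tilde\cB\longrightarrow C^1(\R^\infty;\Sigma^dD)\simeq
    \Omega^\infty\Sigma^\infty\Sigma^dD\]
  by placing, for each non-empty set $J$ of clusters of $b$, the label $\pi(b|_J)$
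  at the point that $\epsilon$ assigns to the tags of $J$. The adjoint sends the
  $r$-th filtration stage to $\Sigma^\infty\Sigma^d\bigvee_{s\le r}D_s$. On the
  $r$-th quotient, only the set of all clusters contributes, and the induced map
  is $\Sigma^\infty\pi$. This is an equivalence by Lemma~\ref{lem:quot}.
\end{proof}

\section{Unstable splittings after localisation}

From now on, let $d\ge 2$. Then all $d$-fold bar constructions are simply
connected, and we can localise them at a subring $\Lambda\subseteq\Q$.

\begin{theo}\label{thm:local}
  Let $r\ge 1$. Assume that $(r-1)!$ is invertible in $\Lambda$, and that so is
  $|K|$ for each tuple $K$ with $1\le\#K<r$ and $\X^{\wedge K}\ne *$. Then the
  attaching maps $\Sigma^{d-1}D_s\to(B_{s-1})_\Lambda$ are null-homotopic for all
  $s\le r$, and hence
  \[(B_r)_\Lambda\simeq\bigl(\Sigma^d(D_1\vee\dotsb\vee D_r)\bigr)_\Lambda.\]
  In particular, $B^dC(\R^d;\X)$ is rationally equivalent to $\Sigma^dD$ for each
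  $\X$.
\end{theo}

For $\X=X[k]$ and $r\ge 2$, it suffices to invert $k\cdot(r-1)!$. The idea of the
proof is to map $A$ to a free algebra by labelling each particle with the factor
that it belongs to.

\begin{constr}\label{constr:Z}
  Let $N'_s\to N_s$ be the covering in which one particle is marked, and let
  $N''_s\to N'_s$ be the covering in which, in addition, the $s-1$ clusters
  without the mark are totally ordered. We write $\partial N'_s$ and
  $\partial N''_s$ for the preimages of $\partial N_s$, and $D'_s$ and $D''_s$ for
  the quotients.

  Let $Z_0\coloneqq *$, and let $Z_s$ arise from $Z_{s-1}$ by attaching $N'_s$
  along the following map $\partial N'_s\to Z_{s-1}$. If the cluster with the mark
  has a trivial label, we take the basepoint. Otherwise, we delete the trivially
  labelled clusters and keep only the factor that contains the mark. This map is
  continuous: on each face, and on each locus where a given label is trivial, it
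  is either constant or a restriction to a fixed set of $j<s$ clusters, followed by
  $N'_j\to Z_{s-1}$. We have $Z_s/Z_{s-1}=D'_s$. In the same way, the spaces
  $N''_s$ assemble into spaces $Z''_s$, with maps $Z''_s\to Z_s$.

  Let $Z\coloneqq\bigcup_sZ_s$, and write $[z,x,t]\in Z$ for the class of a
  labelled configuration $(z,x)$ with marked particle $t$. The identifications in
  $Z$ say precisely that
  \[\varphi\colon A\longrightarrow FZ,\quad
    [z,x]\longmapsto\bigl[z;([z,x,t])_{t\in V_K}\bigr]\]
  is well-defined and a map of $\FM$-algebras. It sends $A_s$ to $FZ_s$.
\end{constr}

\begin{lem}\label{lem:Z}
  If $(r-1)!$ is invertible in $\Lambda$, then $\Sigma^dZ_s$ is $\Lambda$-locally a
  retract of $\Sigma^dZ_r$ for each $s\le r$.
\end{lem}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  All $d$-fold suspensions and bar constructions are tacitly localised. The
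  assumption for $r$ implies the one for smaller values, so we only treat $s=r$.
  By (\ref{eq:cof}), it is enough to find a left homotopy inverse of
  $B_{r-1}\to B_r$. For $s<r$, consider the composite
  \[g_s\colon B_r\xrightarrow{B^d\varphi}\Sigma^dZ_r\longrightarrow\Sigma^dZ_s
    \longrightarrow\Sigma^dD'_s\longrightarrow\Sigma^dD_s,\]
  in which the second map is the retraction from Lemma~\ref{lem:Z}. The
  restriction of $g_s$ to $B_s$ is induced by the map of algebras
  $A_s\to FZ_s\to FD_s$. This map is trivial on $A_{s-1}$. By
  Theorem~\ref{thm:cell}, it factors through the cofibre $FD_s$ of
  $A_{s-1}\to A_s$, by means of an endomorphism $\mu$ of $FD_s$. Explicitly, $\mu$
  sends a generator $[z,x]\in D_K$ to the configuration $z$ in which each of the
  $|K|$ particles is labelled by $[z,x]$.

  Let $FD_K\to\tilde\Z[D_K]$ be the map to the reduced free abelian group that
  adds up the labels. Its $d$-fold bar construction is the Dold--Thom map
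  $\Sigma^dD_K\to\tilde\Z[\Sigma^dD_K]$, and precomposing it with $\mu$ multiplies
  it by $|K|$. Hence $B^d\mu$ acts on the summand $\tH_\bullet(\Sigma^dD_K)$ by
  $|K|$, and so it is a $\Lambda$-homology isomorphism.

  Using a suspension coordinate of $\Sigma^dZ_r$, we add the $g_s$ to a map
  $B_r\to\bigvee_{s<r}\Sigma^dD_s$. Its restriction to $B_{r-1}$ is an equivalence
  by Remark~\ref{rem:tri}, which provides the left inverse.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
  It suffices to show that $\Sigma^dZ_s\to\Sigma^dD'_s$ has a $\Lambda$-local
  homotopy section for each $s\le r$, since then
  $\Sigma^dZ_{s-1}\vee\Sigma^dD'_s\to\Sigma^dZ_s$ is a local equivalence.

  We start with the ordered version. For $j\le s$, we define a map from $Z''_s$ to
  the James construction on $D''_j$. It sends a configuration to the product, in
  lexicographic order, of its restrictions to all sets of $j$ clusters that
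  contain the mark. A set that contains a trivial label, or that does not lie in
  the factor of the mark, contributes the unit. So the map is well-defined, and on
  $Z''_j$ it is the projection to $D''_j$. By \cite{James}, it gives a map
  $\Sigma Z''_s\to\Sigma D''_j$ extending the suspended projection. By
  Remark~\ref{rem:tri}, we get $\Sigma^dZ''_s\simeq\bigvee_{j\le s}\Sigma^dD''_j$,
  and in particular a section of $\Sigma^dZ''_s\to\Sigma^dD''_s$.

  It remains to find a local section of $\Sigma^dD''_s\to\Sigma^dD'_s$. This map
  is the quotient by an action of $\frS_{s-1}$ which is free away from the
  basepoint. Let $e$ be the average of the elements of $\frS_{s-1}$, regarded as a
  self-map of $(\Sigma^dD''_s)_\Lambda$. It is idempotent in homology, so
  $(\Sigma^dD''_s)_\Lambda$ is the bouquet of the mapping telescopes of $e$ and
  $1-e$. The homology of the first telescope consists of the invariants, which map
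  isomorphically onto $\tH_\bullet(\Sigma^dD'_s;\Lambda)$. This telescope is
  therefore the required section.
\end{proof}

\section{Cup products in the iterated bar construction}

Fix a prime $\ell$. In this section, homology and cohomology have coefficients in
$\F_\ell$, and all classes are homogeneous.

\begin{theo}\label{thm:cup}
  Let $d,k\ge 2$.
  \begin{enumerate}
  \item If $\X$ is any sequence with $\tH_\bullet(X_k)\ne 0$, then the mod-$\ell$
    cup length of $B^dC(\R^d;\X)$ is infinite.
  \item If $\X=X[k]$, then the mod-$\ell$ cup length of $B_r$ is at most $r$, and
    at most $\lceil r/\ell\rceil$ if $\ell\nmid k$. The first bound is attained if
    $\ell\mid k$, and the second one if $\ell\nmid k$. For this, one can take $X$
    to be a bouquet of spheres, with trivial action unless $k=2$ and $\ell$ is
    odd.
  \end{enumerate}
\end{theo}

\begin{constr}\label{constr:zeta}
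  Let $u$ generate $H^d(I^d,\partial I^d)$ and let $\alpha\in\tH^\bullet(D_s)$. We
  represent $u\times\alpha$ by a based map $\psi$ from $\Sigma^dD_s$ to an
  Eilenberg--Mac\,Lane space which is a topological abelian group. The map
  \[\textstyle\Psi(b)\coloneqq\sum_{\#J=s}\psi(\pi(b|_J))\]
  represents a class $\zeta(\alpha)\in\tH^\bullet(\cB A)$, which does not depend on
  the choice of $\psi$. We call $s$ its \emph{weight}. On $\cB^s$, we have
  $\Psi=\psi\circ\pi$. By Lemma~\ref{lem:quot} and induction, the classes of
  weight at most $r$ span $\tH^\bullet(\cB^r)\cong\tH^\bullet(B_r)$.

  For a product $\zeta(\alpha_1)\dotsm\zeta(\alpha_m)$, we always use the
  following representatives. Choose disjoint closed cubes $Q_1,\dotsc,Q_m$ in the
  interior of $I^d$, and choose $\psi_i$ such that its closed support avoids the
  basepoint and only contains points with suspension coordinate in $Q_i$. Recall
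  that a product of classes vanishes if its factors vanish on the respective
  members of an open cover.
\end{constr}

To show that certain products do not vanish, we need cycles which can be moved
through other configurations.

\begin{defi}
  Let $P_K\coloneqq\FM(\{t\}\sqcup V_K)\times_{\frS_K}\X^K$, where $t$ is an
  additional unlabelled particle. Inserting a configuration into the second input
  of $\FM(\{t,\star\})=\bS^{d-1}$ gives an embedding
  $\bS^{d-1}\times N_K\hookrightarrow P_K$. A class $a\in H_\bullet(N_K)$ is
  \emph{central} if $[\bS^{d-1}]\times a$ is sent to $0\in H_\bullet(P_K)$.
\end{defi}

For $\alpha\in\tH^\bullet(D_{\#K})$, we write $\langle\alpha,a\rangle$ for the
value of $\alpha$ on the image of $a$.

\begin{lem}\label{lem:prod}
  For $1\le i\le m$, let $K_i$ be a tuple of length $r_i\ge 1$, let
  $a_i\in H_\bullet(N_{K_i})$, and let $\alpha_i\in\tH^\bullet(D_{r_i})$. Assume
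  that $a_2,\dotsc,a_m$ are central, that $\langle\alpha_i,a_i\rangle\ne 0$, and
  that $\langle\alpha_i,a_j\rangle=0$ whenever $i\ne j$ and $r_i=r_j$. Then the
  restriction of $\zeta(\alpha_1)\dotsm\zeta(\alpha_m)$ to $\cB^{r_1+\dotsb+r_m}$
  is not zero.
\end{lem}

Let $\omega_{tt'}$ be the pullback of the generator of $H^{d-1}(\bS^{d-1})$ along
$\theta_{tt'}$. We need two facts from \cite{CLM,Sinha}. First, the
$\omega_{tt'}$, one for each unordered pair, form a basis of $H^{d-1}(\FM(V))$.
Second, if $t_1\in V$ is fixed and $\#V=n$, then the products
$\omega_{t_1t_2}\omega_{t_2t_3}\dotsm\omega_{t_{n-1}t_n}$, one for each ordering
of $V$ that starts with $t_1$, form a basis of $H^{(d-1)(n-1)}(\FM(V))$.

Let $\beta_i\in H_{d-1}(\FM(\{t\}\sqcup V))$, for $i\in V$, be dual to
$\omega_{ti}$ in the first basis. For any $v\in\FM(V)$, the map
$\bS^{d-1}\to\FM(\{t\}\sqcup V)$ that inserts $v$ is a section of each
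$\theta_{ti}$, and the directions within $V$ are constant along it. It therefore
satisfies
\begin{equation}\label{eq:sphere}
  \textstyle[\bS^{d-1}]\longmapsto\sum_{i\in V}\beta_i.
\end{equation}

\begin{expl}\label{ex:single}
  Let $\frS_k$ act trivially on $X_k$, so $N_{(k)}=\FM(k)/\frS_k\times X_k$. For
  $x\in\tH_\bullet(X_k)$, the $k$ classes $\beta_i\times x$ have the same image in
  $P_{(k)}$. Hence $[\mathrm{pt}]\times x$ is central if $\ell\mid k$. The pullback
  of $\xi\in\tH^\bullet(X_k)$ along $D_{(k)}\to X_k$ takes the value
  $\langle\xi,x\rangle$ on this class.
\end{expl}

The next lemma provides central classes at all primes.

\begin{lem}\label{lem:neck}
  Let $k\ge 2$, and let $x\in\tH_\bullet(X_k)$ and $\xi\in\tH^\bullet(X_k)$ satisfy
  $\langle\xi,x\rangle=1$. Assume that one of the following holds:
  \begin{enumerate}
  \item[\textup{(a)}] $s=\ell\cdot(j+4)$ for an integer $j\ge 2$;
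  \item[\textup{(b)}] $s=\ell$, and if $k=2$, then
    $\langle\xi,\sigma_*x\rangle=0$ for the transposition $\sigma$.
  \end{enumerate}
  Then there are a central class $a(x)\in H_\bullet(N_{s\times k})$ and a class
  $\alpha(\xi)\in\tH^\bullet(D_{s\times k})$ with
  $\langle\alpha(\xi),a(x)\rangle=\pm 1$. For a second such pair $(x',\xi')$ and
  the same $s$, we have $\langle\alpha(\xi'),a(x)\rangle=0$ if $\xi'$ annihilates
  the $\frS_k$-orbit of $x$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
  1. Lemma~\ref{lem:neck}(a) gives pairs $(a,\alpha)$ in infinitely many different
  weights. By Lemma~\ref{lem:prod}, each product of finitely many of the
  corresponding classes $\zeta(\alpha)$, with distinct weights, is non-zero.

  2. For the upper bounds, consider classes of weights $s_1,\dotsc,s_m$ whose
  product is non-zero on $\cB^r$. The map $\Psi_i$ vanishes on the open set of all
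  $b$ for which no $\pi(b|_J)$ lies in the support of $\psi_i$. A configuration
  outside all these open sets has at least $s_i$ clusters in each $Q_i$. As the
  open sets cannot cover $\cB^r$, we get $s_1+\dotsb+s_m\le r$, and so $m\le r$.

  Next, for a class of weight $s$, represented by $\psi$ and $\Psi$, put
  \[\textstyle\psi'(c,[z,x,t])\coloneqq\sum_J\psi(c\wedge[z|_J,x|_J]),\]
  where $J$ runs through the sets of $s$ clusters that contain the mark $t$. This
  is a well-defined based map on $\Sigma^dZ$, with $Z$ as in
  Construction~\ref{constr:Z}. Summing $\psi'$ over all particles gives a map
  $\Psi'$ on $\cB FZ$, and $\Psi'\circ\cB\varphi=sk\cdot\Psi$ since each $J$ is
  counted once for each of its particles. If $\ell\nmid sk$, then our class is
  therefore pulled back from the suspension $\cB FZ\simeq\Sigma^dZ$, and the
  product of two such classes is zero. So if $\ell\nmid k$, then all but at most
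  one of the $s_i$ are divisible by $\ell$. This gives $1+\ell(m-1)\le r$, that
  is, $m\le\lceil r/\ell\rceil$.

  For the lower bounds, let $Y$ be a bouquet of $r$ copies of $\bS^2$, with dual
  bases $x_i$ and $\xi_i$ of its reduced homology and cohomology. If $\ell\mid k$,
  take $X=Y$ with the trivial action, and apply Lemma~\ref{lem:prod} to the $r$
  pairs from Example~\ref{ex:single}. If $\ell\nmid k$, take $X=Y$ for $k\ge 3$.
  For $k=2$, take $X=Y\vee Y$ with the action that swaps the summands, and let
  $x_i$ and $\xi_i$ belong to the first summand. In both cases, the map
  $H_\bullet(N_1)\to\tH_\bullet(D_1)$ is non-zero, which gives a pair
  $(a_1,\alpha_1)$ of weight $1$. We add $\lceil r/\ell\rceil-1$ pairs
  $(a(x_i),\alpha(\xi_i))$ of weight $\ell$ from Lemma~\ref{lem:neck}(b). The total
  weight is at most $r$, and Lemma~\ref{lem:prod} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
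  Let $M_m$ be the space of labelled configurations in
  $\bar C(V_{K_1}\sqcup\dotsb\sqcup V_{K_m})$, modulo $\prod_i\frS_{K_i}$, in
  which all particles of the $i$-th \emph{group} $V_{K_i}$ have a common position
  $c_i\in I^d$. For this space and its variants below, $\partial$ denotes the
  subspace where some position lies in $\partial I^d$. All inclusions that we use
  come from equivariant inclusions of compact semi-algebraic sets with free
  actions, so they are cofibrations. Restricting to the groups gives a map
  \[\textstyle f\colon(M_m,\partial)\longrightarrow
    \prod_{i=1}^m(I^d,\partial I^d)\times N_{K_i}.\]
  We lift the cross product of the classes $[I^d]\times a_i$ along $f$, turn the
  lift into an absolute class, and evaluate our product on it.

  \medskip

  1. We construct the lift by induction on $m$. For $m=1$, the map $f$ is a
  homeomorphism. Let $m\ge 2$, and abbreviate $M\coloneqq M_{m-1}$,
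  $N\coloneqq N_{K_m}$, and $P\coloneqq P_{K_m}$. It suffices to show that for
  each $h\in H_\bullet(M,\partial)$, the class $h\times[I^d]\times a_m$ lifts
  along $M_m\to M\times I^d\times N$.

  Let $O$ be the variant of $M$ with one further unlabelled particle $\star$, and
  let $M'\to M$ be the covering in which one particle $t$ is marked. Replacing $t$
  by the bubble $\{t,\star\}$ embeds $M'\times\bS^{d-1}$ into $O$. We put
  \[\bar O\coloneqq O\cup_{M'\times\bS^{d-1}}(M'\times\bD^d).\]
  There is a map $\bar O\to M\times I^d$ which forgets $\star$ and records its
  position; on $M'\times\bD^d$, it records the position of $t$. We claim that this
  is an equivalence of pairs. As the groups act freely, we may check this before
  adding labels and dividing by symmetries, where it is a surjection of compact
  polyhedra. Consider the fibre over $(z,c)$, and let $U$ be the set of particles
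  of $z$ with position $c$. If $U$ is empty, then the fibre is a point. Otherwise,
  its part in $O$ is a fibre of $\FM(U\sqcup\{\star\})\to\FM(U)$. This is a sphere
  $\bS^{d-1}$ for $\#U=1$. For $\#U\ge 2$, it is a $d$-disc with one hole for each
  $t\in U$, bounded by the sphere on which $\{t,\star\}$ is a bubble
  \cite[\S\,5]{LV}. In both cases, the fibre in $\bar O$ is a disc. The claim
  follows from the Vietoris theorem \cite{Smale}, applied to the whole map and to
  its part over $\partial$. Let $o\in H_\bullet(\bar O,\partial)$ correspond to
  $h\times[I^d]$.

  Now we fill the holes in a different way and let
  \[E\coloneqq(O\times N)\cup_{M'\times\bS^{d-1}\times N}(M'\times P).\]
  Inserting at $\star$ on the first piece and at $t$ on the second piece defines a
  map $E\to M_m$, by associativity of the module structure. The map
  $P\to\bD^d\times N$ which averages the directions from $t$ to the other
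  particles, and forgets $t$, is the identity on $\bS^{d-1}\times N$. So it defines
  a map $E\to\bar O\times N$. The two resulting maps $E\to M\times I^d\times N$
  agree. Hence it is enough to lift $o\times a_m$ to $(E,\partial)$.

  By excision and the K\"unneth theorem, we have a map of exact sequences
  \[\begin{tikzcd}[row sep=1.3em]
      H_\bullet((O,\partial)\times N)\ar[d]\ar[r,equal] &
      H_\bullet((O,\partial)\times N)\ar[d]\\
      H_\bullet(E,\partial)\ar[d]\ar[r] &
      H_\bullet((\bar O,\partial)\times N)\ar[d]\\
      H_\bullet(M',\partial)\otimes H_\bullet(P,\bS^{d-1}\times N)\ar[d]\ar[r] &
      H_\bullet(M',\partial)\otimes H_\bullet((\bD^d,\bS^{d-1})\times N)\ar[d]\\
      H_{\bullet-1}((O,\partial)\times N)\ar[r,equal] &
      H_{\bullet-1}((O,\partial)\times N).
    \end{tikzcd}\]
  The image of $o\times a_m$ in the third row is $h'\otimes([\bD^d]\times a_m)$
  for some $h'$. Since $a_m$ is central, there is a class
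  $b\in H_\bullet(P,\bS^{d-1}\times N)$ with boundary $[\bS^{d-1}]\times a_m$. It
  is sent to $[\bD^d]\times a_m$, because the boundary map of
  $(\bD^d,\bS^{d-1})\times N$ is injective. By the fourth row, $h'\otimes b$ lifts
  to $H_\bullet(E,\partial)$. After a correction from the first row, this lift is
  sent to $o\times a_m$.

  \medskip

  2. Let $\hat M$ be the variant of $M_m$ in which groups may be absent, and in
  which a group is deleted when it reaches $\partial I^d$. It has an evident map to
  $\cB^{r_1+\dotsb+r_m}$. Deleting the $i$-th group is a retraction $\rho_i$ onto
  a subspace $\hat M_i$. These retractions commute, and
  $\hat M/\bigcup_i\hat M_i=M_m/\partial$. The endomorphism $\prod_i(1-\rho_i)$ of
  the singular chain complex kills the sum of the chain complexes of the
  $\hat M_i$, and it is the identity modulo this sum. As the sum calculates the
  homology of $\bigcup_i\hat M_i$, the map
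  $H_\bullet(\hat M)\to H_\bullet(M_m,\partial)$ is surjective. Let $\hat h$ be a
  preimage of the lift from step 1.

  \medskip

  3. On $\hat M$, we have $\Psi_i=\sum_T\Psi_i^T$, where $T$ runs through the
  non-empty subsets of $\{1,\dotsc,m\}$, and where $\Psi_i^T$ is the sum over those
  $J$ that meet exactly the groups in $T$. For $j\in T$, the map $\Psi_i^T$
  vanishes on the open set where the $j$-th group is absent or outside $Q_i$. Since
  the cubes are disjoint, we get $[\Psi_i^T]\cdot[\Psi_{i'}^{T'}]=0$ if $i\ne i'$
  and $T\cap T'\ne\varnothing$. Thus our product pulls back to
  \[\textstyle\sum_{\sigma\in\frS_m}
    [\Psi_1^{\{\sigma(1)\}}]\dotsm[\Psi_m^{\{\sigma(m)\}}].\]
  We have $\Psi_i^{\{j\}}=0$ if $r_j<r_i$, so only permutations with
  $r_{\sigma(i)}=r_i$ for all $i$ contribute. For $r_j=r_i$, the class
  $[\Psi_i^{\{j\}}]$ is the pullback of $u\times\alpha_i$ along the restriction
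  $\hat M\to\Sigma^d(N_{K_j})_+$ to the $j$-th group. Each remaining term is hence
  pulled back along $f$, and takes the value
  $\pm\prod_i\langle\alpha_i,a_{\sigma(i)}\rangle$ on $\hat h$. By assumption,
  this is non-zero exactly if $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
  1. We arrange the $s$ clusters of $K\coloneqq s\times k$ into a necklace. It has
  $n$ \emph{links}, indexed by $i\in\Z/n$, and $m_i$ \emph{beads} between the links
  $i$ and $i+1$. In case (a), we take $n=3\ell$ and
  $(m_i)_i=(0,1,j,0,1,j,\dotsc)$. In case (b), we take $n=\ell$ and no beads. We
  partition $V_K$ into totally ordered \emph{rays} $R_i$. The ray $R_i$ starts
  with the first particle of link $i$, continues with all particles of the $m_i$
  beads, and ends with the last $k-1$ particles of link $i+1$; beads and particles
  are taken in their given order.

  The rotation by $n/\ell$ generates a subgroup $\Gamma\subseteq\frS_K$ of order
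  $\ell$. It permutes the clusters and the rays freely and preserves their
  internal orders. Let $\omega_i$ be the product of the $\omega_{tt'}$ over all
  consecutive pairs $(t,t')$ in $R_i$, and put $\omega\coloneqq\prod_i\omega_i$.

  \medskip

  2. We construct $a(x)$. Let $\tau_i\in H_\bullet(\FM(R_i))$ be dual to
  $\omega_i$ in the basis given by the orderings of $R_i$ with the same first
  element. Put $Y\coloneqq\prod_i\FM(R_i)\times X_k^s$, and let
  $y\in H_\bullet(Y)$ be the cross product of all $\tau_i$ and of $s$ copies of
  $x$. As a $\Gamma$-space, $Y$ is an $\ell$-th power with the cyclic action, and
  up to sign, $y$ is an $\ell$-th cross power. So $y$ is $\Gamma$-invariant: for odd
  $\ell$, an $\ell$-cycle is even, and for $\ell=2$, there are no signs.

  Fix $v\in\FM(\Z/n)$. Composition with $v$ gives a map
  $\iota\colon Y\to\FM(V_K)\times X_k^s$, and we let $a(x)$ be the image of
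  $\iota_*y$ in $N_K$. By (\ref{eq:sphere}), the class $[\bS^{d-1}]\times a(x)$ has
  the same image in $P_K$ as $\sum_i\beta_i\times y$ has under the composition map
  \[\FM(\{t\}\sqcup\Z/n)\times Y\longrightarrow P_K.\]
  This map is $\Gamma$-invariant, and $\Gamma$ permutes the classes
  $\beta_i\times y$ in orbits of length $\ell$. Hence the image is zero, and $a(x)$
  is central.

  \medskip

  3. We construct $\alpha(\xi)$. Let $\bar\bS$ be the quotient of $\bS^{d-1}$ by
  its closed lower hemisphere. The directions $\theta_{tt'}$ of all consecutive
  pairs in all rays define a map $\Theta$ from $\FM(V_K)$ to a smash power of
  $\bar\bS$. We claim that $\Theta$ sends $\Dec_K$ to the basepoint.

  Indeed, the root configuration of a decomposable $z$ places each cluster at a
  single point, and at least two points occur. Suppose that $\Theta(z)$ is not the
  basepoint. Then for each consecutive pair $(t,t')$, the cluster of $t'$ lies
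  either at the same point as the cluster of $t$, or strictly higher. Following the
  rays once around the necklace, we visit all clusters and return to the first
  one. So no step can go upwards, and all clusters lie at the same point, a
  contradiction.

  We thus have a $\Gamma$-map
  $\Theta\wedge\mathrm{id}\colon W_K\wedge X_k^{\wedge s}\to U^{\wedge\ell}$, where
  $U$ is a smash product of copies of $\bar\bS$ and $X_k$, one for each orbit of
  consecutive pairs or clusters, respectively. Let $\eta\in\tH^\bullet(U)$ be the
  product of the generators of the spheres and of copies of $\xi$. Steenrod's
  external power of $\eta$ is a class in
  $\tH^\bullet(E\Gamma_+\wedge_\Gamma U^{\wedge\ell})$ which restricts to
  $\eta^{\times\ell}$ \cite[Ch.\,VII]{SE}. Since $\Gamma$ acts freely on $W_K$ away
  from the basepoint, it pulls back to a class on
  $W_K\wedge_\Gamma X_k^{\wedge s}$. Let $\alpha(\xi)$ be the transfer of this
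  class to $D_K$. Then
  \begin{equation}\label{eq:pair}
    \langle\alpha(\xi),a(x)\rangle=\pm\sum_{g\in\Gamma\backslash\frS_K}
    \bigl\langle g^*(\omega\times\xi^{\times s}),\iota_*y\bigr\rangle.
  \end{equation}
  Each summand has factors $\langle\xi,\sigma_*x\rangle$, one for each cluster,
  where $\sigma\in\frS_k$ is the internal permutation induced by $g$. The same
  formula with $\xi'$ in place of $\xi$ proves the last statement of the lemma.

  \medskip

  4. The trivial coset contributes $\pm 1$ to (\ref{eq:pair}). We show that each
  $g$ with a non-zero contribution lies in $\Gamma$. The direction between
  particles of two different rays is constant on the image of $\iota$. Hence each
  set $g^{-1}(R_i)$ is contained in a ray, and so $g$ permutes the underlying sets
  of the rays. We claim that it does so by a rotation from $\Gamma$, and that it
  sends first elements to first elements.

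  In case (a), two rays meet a common cluster exactly if they are neighbours in
  $\Z/n$, so $g$ acts by a dihedral symmetry. It has to preserve the sizes
  $k\cdot(m_i+1)$ of the rays, and is therefore a rotation by a multiple of $3$. The
  first element of $R_i$ is its only element whose cluster meets $R_{i-1}$, so
  first elements are preserved.

  In case (b) with $k\ge 3$, the first element of a ray is the only one that shares
  its cluster with no other element of the ray. In case (b) with $k=2$, the
  assumption on $x$ and $\xi$ forces $g$ to preserve the internal order of all
  clusters. Either way, $g$ preserves first elements. Since $R_{i-1}$ is the other
  ray meeting the cluster of the first element of $R_i$, it follows that $g$ acts
  by a rotation, and all rotations come from $\Gamma$.

  After multiplying $g$ by an element of $\Gamma$, we may therefore assume that it
  preserves each ray and fixes its first element. By the choice of the classes
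  $\tau_i$, its contribution is then zero unless $g$ is the identity.
\end{proof}

\section{Freeness of clustered and vertical configuration spaces}

We can now determine all labelling sequences for which the conclusion of
\cite[Thm.\,3.4]{Kra} carries over to higher dimensions without localisation.

\begin{theo}\label{thm:free}
  For $d\ge 2$ and each sequence $\X$, the following are equivalent:
  \begin{enumerate}
  \item[\textup{(1)}] $\tH_\bullet(X_k;\Z)$ is a $\Q$-vector space for each
    $k\ge 2$;
  \item[\textup{(2)}] $B^dC(\R^d;\X)\simeq\Sigma^dD$;
  \item[\textup{(3)}] $B^dC(\R^d;\X)$ has finite Lusternik--Schnirelmann category.
  \end{enumerate}
  If all $X_k$ are path-connected, then these conditions hold if and only if
  $C(\R^d;\X)$ is equivalent to a free $E_d$-algebra, and in this case
  $C(\R^d;\X)\simeq FD$.
\end{theo}

\begin{proof}
  Write $B\coloneqq B^dC(\R^d;\X)$. Clearly, (2) implies (3). Condition (1) says
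  that $\tH_\bullet(X_k;\F_\ell)=0$ for all $k\ge 2$ and all primes $\ell$. As the
  category bounds the cup length, (3) implies (1) by Theorem~\ref{thm:cup}.

  Assume (1), and write $D=X_1\vee D^\circ$ with $X_1=D_{(1)}$. For each summand
  $D_K$ of $D^\circ$, either $W_K$ is a point or $K$ has an entry $k\ge 2$. In the
  second case, $\X^{\wedge K}$ is $\F_\ell$-acyclic for all $\ell$, and so is $D_K$,
  because $W_K$ consists of free $\frS_K$-cells. Hence $\Sigma^dD^\circ$ is a simply
  connected suspension with rational homology groups, and thus a bouquet of
  rational spheres.

  The sequence $X_1[1]$ is a retract of $\X$, so we have a retraction
  $\rho\colon B\to\Sigma^dX_1$. By Theorem~\ref{thm:stable}, whose splitting is
  natural in $\X$, the kernel $H_n$ of $\rho_*$ on $H_n(B;\Z)$ is isomorphic to
  $\tH_n(\Sigma^dD^\circ;\Z)$, and $\rho$ is an $\F_\ell$-homology isomorphism for
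  each $\ell$. The homotopy fibre $\Phi$ of $\rho$ is simply connected, as $\rho$
  has a section, and it is $\F_\ell$-acyclic for each $\ell$ by the Serre spectral
  sequence. So $\Phi$ is a rational space.

  By Theorem~\ref{thm:local}, $B$ is rationally a suspension, so its rational
  Hurewicz maps are surjective. They respect the splittings given by $\rho$, and
  both $\pi_n(\Phi)$ and $H_n$ are $\Q$-vector spaces. Therefore
  $\pi_n(\Phi)\to H_n$ is surjective. We lift a basis of each $H_n$ and extend the
  lifts to rational spheres, obtaining a map $\Sigma^dD^\circ\to\Phi\to B$.
  Together with the section of $\rho$, it gives a homology isomorphism
  $\Sigma^dD\to B$ of simply connected spaces. This proves (2).

  If all $X_k$ are path-connected, then so are $C(\R^d;\X)$ and $D$. In this case,
  (2) gives $C(\R^d;\X)\simeq\Omega^d\Sigma^dD\simeq FD$. Conversely, the $d$-fold
  bar construction of a free algebra is a suspension, and so satisfies (3).
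\end{proof}

\begin{expl}
  Let $d,k\ge 2$ and $\X=\bS^0[k]$. The theorem shows that the group completion of
  the algebra of unlabelled $k$-clusters in $\R^d$ is not of the form
  $\Omega^d\Sigma^dY$ as a $d$-fold loop space. Such a description does exist for
  clusters on vertical lines, and it is the basis of the calculation of stable
  homology in \cite[Thm.\,C]{Kra}.
\end{expl}

Finally, let $C(\R^{p,q};\X)\subseteq C(\R^{p+q};\X)$ be the vertical
configuration space, in which the first $p$ coordinates are constant on each
cluster. If $\X$ is equivariantly well-based, then
$B^pC(\R^{p,q};\X)\simeq C(\R^q;\Sigma^p\X)$ as $E_q$-algebras by
\cite[Thm.\,4.5]{Kra}. For $q=1$ and path-connected labels, the results of
\cite{Kra} imply that $C(\R^{p,1};\X)$ is always free. We settle the remaining
cases.

\begin{cor}\label{cor:vert}
  Let $p\ge 0$ and $q\ge 2$, and let $\X$ be an equivariantly well-based sequence
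  of path-connected spaces. Then $C(\R^{p,q};\X)$ is equivalent to a free
  $E_{p+q}$-algebra if and only if $\tH_\bullet(X_k;\Z)$ is a $\Q$-vector space for
  each $k\ge 2$.
\end{cor}

\begin{proof}
  We have $B^{p+q}C(\R^{p,q};\X)\simeq B^qC(\R^q;\Sigma^p\X)$, and condition (1)
  of Theorem~\ref{thm:free} holds for $\Sigma^p\X$ exactly if it holds for $\X$. If
  it fails, then this space is not a suspension. If it holds, then this space is
  $\Sigma^q\bigvee_KW_K\wedge_{\frS_K}(\Sigma^p\X)^{\wedge K}$, with the
  entanglement complexes of dimension $q$. The diagonal $\R^p$ is a trivial summand
  of the $\frS_K$-representation $(\R^p)^{\#K}$, so this is $\Sigma^{p+q}Y$ for a
  path-connected space $Y$. Looping $p+q$ times shows that $C(\R^{p,q};\X)$ is free
  on $Y$.
\end{proof}

\end{document}
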